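\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[a4paper,top=35mm,bottom=35mm,left=28mm,right=28mm]{geometry}
\newcommand\bR{{\mathbb R}}
\newcommand\bH{{\mathbb H}}
\newcommand\bB{{\mathbb B}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\bs{{\mathbf s}}
\newcommand\ba{{\mathbf a}}
\newcommand\dn{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Pulse dynamics in a bulk--surface system]{Stability, competition and universal dynamics of pulses in a bulk--surface reaction--diffusion system for cell polarization}
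\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the slow dynamics of separated pulses in the planar bulk--surface wave-pinning model with finite cytosolic diffusivity. For any number of pulses, we construct an attracting invariant manifold whose vector field converges in $C^1$ to an explicit law involving the Neumann Green's function. For one pulse, this proves the drift equation and the stability criterion predicted by Watanabe. For several pulses on a disk, the law expands volume, so that none of these states is stable. In general, however, the law is not a gradient system. With the kinetics, the diffusivity and the mass held fixed, every finite-dimensional vector field is realized on an attracting manifold, up to an arbitrarily small $C^1$ error, by a strictly convex domain that is $C^1$-close to the disk. Cell shape alone can therefore produce stable oscillations and strange attractors.
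\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the long-time behavior of the bulk--surface system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\eps u_t &= \eps^2 u_{ss} + f(u,v) &&\text{on }\Gamma,\\
\eps v_t &= D\Delta v &&\text{in }\Omega,\\
D\dn v &= -f(u,v) &&\text{on }\Gamma,\\
\dn v &= 0 &&\text{on }\partial\Omega\setminus\Gamma.
\end{aligned}
\right.
\end{equation}
The domain $\Omega\subset\bR^2$ is smooth and bounded and may have holes. The curve $\Gamma$ is one component of $\partial\Omega$, with arc length $s$ and outward normal $\mathbf n$. The constant $D>0$ is fixed, $\eps>0$ is small, and $f$ is bistable.

The system describes a protein that switches between a slowly diffusing active form $u$ on the membrane and an inactive form $v$ in the cytosol. The total mass
\[
M=\int_\Gamma u\,ds+\int_\Omega v\,dx
\]
is conserved. An active arc, or pulse, therefore spreads only until the cytosol is depleted. This is the wave-pinning mechanism of \cite{mori2008,mori2011}. Bulk--surface versions were introduced to learn how the shape of a cell affects the position and the number of its polarity sites \cite{giese2015,ramirez2015,cusseddu2019}.

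Most rigorous results on fronts concern simplified models. When both species live on an interval, the stability of a single layer is known \cite{ikeda2024}. The limit $D\to\infty$ leads to shadow systems, whose interfaces are studied in \cite{gomez2023,miller2023}. For the shadow system on an interval, symmetric states with several layers are unstable with exponentially small growth rates \cite{ikeda2026}. For \eqref{eq:model} itself, Watanabe \cite{watanabeA} formally derived a gradient flow for the center of one pulse. In \cite{watanabeB}, Watanabe proved that a stationary pulse exists near each nondegenerate critical point of its potential. The stability of these pulses is posed there as an open problem, and the drift equation remained formal.

We prove both predictions, as the simplest case of a reduction theorem for any number of pulses. We then ask which long-time behaviors the shape can produce. The number of pulses in a stable state is bounded by a geometric constant, and on a disk it is one. But there is no restriction on the type of dynamics. Two pulses can oscillate forever, and with more pulses a convex cell can approximate any finite-dimensional flow. In particular, \eqref{eq:model} has no strict Lyapunov functional on general convex domains.

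Our reduction follows the invariant manifold approach to layers and spikes \cite{carr1989,bates2008}, and it uses the inner profile constructed in \cite{watanabeB}. The method of realizing vector fields is due to Pol\'a\v cik \cite{polacik1995}. Vakulenko \cite{vakulenko2000} developed it for reaction--diffusion systems by means of localized modes and neural networks. In those works the coefficients or nonlinearities are designed, whereas here the equation is given and only the domain varies. Oscillations and chaos caused by shape were found for Turing patterns on curved surfaces in \cite{nishide2024}, by simulation and weakly nonlinear analysis. Cabr\'e, C\'onsul and Kurzke \cite{cabre2026} obtained nonconstant stable states for scalar boundary reactions in convex domains near the disk. Their problem is variational, and their renormalized energy is closely related to the front law below.

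Section~\ref{sec:main} states the results, and Section~\ref{sec:aux} collects the tools taken from the literature. Section~\ref{sec:construction} constructs approximate moving solutions. Section~\ref{sec:reduction} turns them into an invariant manifold. Sections~\ref{sec:competition} and~\ref{sec:realization} analyze the reduced law.

\section{Main results}\label{sec:main}
We use the hypotheses of \cite{watanabeB}.

\begin{ass}\label{ass:f}
The function $f$ is smooth on $\bR^2$, and the following hold on an open interval $I_f$.
\begin{enumerate}
\item (Bistability) For $v\in I_f$, the zeros of $f(\cdot,v)$ are $h_-(v)<h_0(v)<h_+(v)$, and $f_u(h_\pm(v),v)<0<f_u(h_0(v),v)$.
\item (Balance) The function $J(v):=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$ has a zero $v_*\in I_f$ with $J'(v_*)\ne0$.
\item (Homogeneous states) $f_v(h_\pm(v),v)>0$ for $v\in I_f$.
\end{enumerate}
\end{ass}

Examples with $J'(v_*)>0$ are $u-u^3+v$ and $\big(k_0+\gamma_0u^2/(1+u^2)\big)v-u$ with $\gamma_0>8k_0>0$. Set $L:=|\Gamma|$ and $\Delta h:=h_+(v_*)-h_-(v_*)$, and define $w_*$ by
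\begin{equation}\label{eq:w}
M=v_*|\Omega|+Lh_-(v_*)+2w_*\Delta h .
\end{equation}
We assume that $M$ is admissible, that is, $0<2w_*<L$. Let $U$ be the increasing solution of
\[
U''+f(U,v_*)=0,\qquad U(\pm\infty)=h_\pm(v_*),\qquad U(0)=h_0(v_*),
\]
and set
\[
\alpha:=\frac{J'(v_*)}{\|U'\|^2_{L^2(\bR)}},\qquad \kappa:=\frac{\alpha\,\Delta h}{D}.
\]
Let $X:=C(\Gamma)\times C(\bar\Omega)$ with the maximum norm, and let $X_M$ be the set of pairs of mass $M$. Stability always refers to the local semiflow of \eqref{eq:model} on $X_M$.

Let $\gamma:\bR/L\mathbb Z\to\Gamma$ be an arc-length parametrization. Let $G$ be the Neumann Green's function, so that $\Delta_xG=|\Omega|^{-1}-\delta_y$, $\dn G=0$ and $\int_\Omega G\,dx=0$. We write its trace in two ways:
\[
G_\Gamma(s,y):=G(\gamma(s),\gamma(y))=-\frac1\pi\log|\gamma(s)-\gamma(y)|+H_\Gamma(s,y)=G_0(s-y)+R(s,y).
\]
Here $G_0(s):=-\frac1\pi\log|\sin(\pi s/L)|$, and $H_\Gamma$ and $R$ are smooth and symmetric.

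A configuration of $k$ pulses consists of $n=2k$ fronts $\bs=(s_1<\dots<s_n<s_1+L)$. We put $s_{i+n}:=s_i+L$ and identify $(s_i)$ with its relabeling $(s_{i+2})$. The pulses are the arcs $(s_{2j-1},s_{2j})$, and $\sigma_i:=(-1)^{i+1}$ is the orientation of the $i$th front. For $\delta_*\ge0$, let
\[
\cC_k(\delta_*):=\{\bs\mid s_{i+1}-s_i>\delta_*\text{ for all }i\},\qquad
\cS_k(\delta_*):=\{\bs\in\cC_k(\delta_*)\mid -\bm\sigma\cdot\bs=2w_*\}.
\]
The last condition says that the total length of the pulses is $2w_*$. The profile associated with $\bs$ is $U_\bs(s):=U(\pm\min_i|s-s_i|/\eps)$, with the sign $+$ on the pulses. The \emph{front law} is the vector field $V$ on $\cS_k(0)$ given by
\begin{equation}\label{eq:law}
\begin{gathered}
V_i:=\sigma_i(F_i-\bar F),\qquad \bar F:=\frac1n\sum_{i=1}^nF_i,\\
F_i(\bs):=\sigma_i\,\partial_2H_\Gamma(s_i,s_i)+\sum_{j\ne i}\sigma_j\,\partial_2G_\Gamma(s_i,s_j).
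\end{gathered}
\end{equation}
The derivative in the sum acts on $s_j$ and not on $s_i$. This is why $V$ need not be a gradient.

\begin{dfn}\label{def:copy}
Let $Q$ be a $C^1$ vector field on a manifold $O$. A \emph{copy of $Q$} in a semiflow is a $C^1$ embedding $\Psi$ of $O$ into the phase space that maps solutions of $\dot x=Q(x)$ to solutions. The copy is \emph{attracting} if, for each compact $K\subset O$, there are $C,\beta,\delta>0$ with the following property. If $x_0\in K$ and a solution $w$ satisfies $\varrho:=\|w(0)-\Psi(x_0)\|<\delta$, then there is a solution of $\dot x=Q(x)$ with $|x(0)-x_0|\le C\varrho$ such that
\[
\|w(t)-\Psi(x(t))\|\le C\varrho e^{-\beta t}\quad\text{as long as $x$ remains in $K$.}
\]
\end{dfn}

By the triangle inequality, a composition of attracting copies is an attracting copy.

\begin{thm}[Reduction]\label{thm:reduction}
Let $k\ge1$, $\delta_*>0$ and $O:=\cS_k(\delta_*)$. For small $\eps$, there are a $C^1$ vector field $V_\eps$ on $O$ and a copy $W_\eps:O\to X_M$ of $\eps^2\kappa V_\eps$ with the following properties.
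\begin{enumerate}[label=(\roman*)]
\item $\|V_\eps-V\|_{C^1(O)}=O(\eps^{1/4})$. Moreover, $\|W_\eps(\ba)-(U_\bs,v_*)\|_X=O(\eps)$ for some $\bs=\ba+O(\eps)$.
\item If $J'(v_*)>0$, then $W_\eps$ is attracting, with $C,\beta,\delta$ independent of $\eps$. If $J'(v_*)<0$, then every stationary solution in $W_\eps(O)$ is unstable.
\item There is $\delta>0$, independent of $\eps$, such that the following holds whenever $w_0\in X_M$ and $\|w_0-(U_\bs,v_*)\|_X<\delta$ for some $\bs\in\cC_k(2\delta_*)$. If $w_0$ is stationary, then $w_0\in W_\eps(O)$. If $J'(v_*)>0$, then the solution starting at $w_0$ is within $O(\eps)$ of $W_\eps(\cS_k(\frac32\delta_*))$ at some time $t=O(|\log\eps|)$.
\end{enumerate}
\end{thm}

For $k=1$ and small $\delta_*$, the set $O$ is the circle of centers $s_0=(s_1+s_2)/2$. The potential of \cite{watanabeA,watanabeB} is
\[
E(s):=2G_\Gamma(s-w_*,s+w_*)-H_\Gamma(s-w_*,s-w_*)-H_\Gamma(s+w_*,s+w_*).
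\]

\begin{cor}[One pulse]\label{cor:one}
For small $\eps$, \eqref{eq:model} has an invariant circle of single pulses, on which
\[
\frac{ds_0}{dt}=-\eps^2\frac{\Delta h\,J'(v_*)}{4D\|U'\|_{L^2(\bR)}^2}\big(E'(s_0)+O(\eps^{1/4})\big),
\]
with the error measured in $C^1$. If $J'(v_*)>0$, every solution with initial value as in Theorem~\ref{thm:reduction}(iii) converges exponentially to a solution on this circle. The stationary pulse constructed in \cite{watanabeB} at a nondegenerate critical point $s_{0,*}$ of $E$ is exponentially stable if $J'(v_*)>0$ and $E''(s_{0,*})>0$. In all other cases it is unstable.
\end{cor}

For several pulses we introduce the scale-invariant number
\[
N_\Omega:=\pi L^2\max\big(\|\partial_2^2R\|_{L^\infty},\|\partial_1\partial_2R\|_{L^\infty}\big).
\]
On a disk $R$ is constant, so $N_\Omega=0$ and the next theorem applies to every $k\ge2$.

\begin{thm}[Competition]\label{thm:competition}
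Let $J'(v_*)>0$ and $k>1+N_\Omega$. Then
\[
\operatorname{div}V\ge\beta_k:=\frac{8k^2}{\pi L^2}(k-1-N_\Omega)>0\quad\text{on }\cS_k(0).
\]
In Theorem~\ref{thm:reduction}, for small $\eps$, the points of $O$ whose orbits stay in $O$ during $[0,t]$ have measure at most $|O|e^{-\beta_k\kappa\eps^2t/2}$. In particular, $W_\eps(O)$ contains no nonempty compact invariant set that is Lyapunov stable.
\end{thm}

We call a smooth simply connected domain \emph{$\eta$-round} if its boundary has positive curvature and a constant-speed parametrization within $\eta$ of $\theta\mapsto e^{i\theta}$ in $C^1$. Our principal result is the following.

\begin{thm}[Universality]\label{thm:universal}
Fix $f$ with $J'(v_*)>0$, a constant $D>0$, and a mass $M$ that is admissible for the unit disk. Let $\eta>0$.
\begin{enumerate}[label=(\roman*)]
\item Let $B\subset\bR^d$ be an open ball, $d\ge1$, and let $Q\in C^1(\bar B,\bR^d)$. There are an $\eta$-round domain $\Omega$ and $\vartheta>0$ such that, for all small $\eps$, \eqref{eq:model} has an attracting copy of a vector field $\vartheta\eps^2Q_\eps$ with $\|Q_\eps-Q\|_{C^1(B)}<\eta$.
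\item There is an $\eta$-round domain on which, for all small $\eps$, \eqref{eq:model} has a nonstationary time-periodic solution with two pulses that is exponentially orbitally stable.
\item For each $k$ there is an $\eta$-round domain on which, for all small $\eps$, \eqref{eq:model} has an exponentially stable stationary solution with $k$ pulses.
\end{enumerate}
\end{thm}

Hyperbolic attractors persist under $C^1$-small perturbations. Hence (i) shows that every hyperbolic attractor of a flow in $\bR^d$, for example a suspended Smale--Williams solenoid, is orbit equivalent to an attractor of \eqref{eq:model} on a convex domain. The domains do not depend on $\eps$, but their curvature may be large on short arcs.

\textbf{Proof strategy.}
We first solve an elliptic problem for fronts with given positions and unknown speeds. In coordinates attached to the fronts, its solution has derivatives in the positions that are bounded as $\eps\to0$. Interpolation then upgrades $C^0$ expansions to $C^1$ expansions. Next, a Liouville argument gives linear stability transverse to the front positions. Two graph transforms remove the transverse modes and the total pulse length. For Theorem~\ref{thm:universal}, we write $V$ in conformal coordinates. Small bumps of the boundary turn it into a network with arbitrary local nonlinearities but with a rigid coupling of Cauchy type. The key step is to let a tight cluster of fronts act as one node that emits a prescribed multipole field. This makes the coupling arbitrary as well.

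\section{Auxiliary results}\label{sec:aux}
The front $U$ converges exponentially at $\pm\infty$, together with its derivatives. The operator $\cL:=\partial_\xi^2+f_u(U,v_*)$ is negative definite on the orthogonal complement of $U'$ in $L^2(\bR)$, and the bounded solutions of $\cL\phi=0$ are the multiples of $U'$. Also $\int f_v(U,v_*)U'\,d\xi=J'(v_*)$.

Set $(\cP q)(\xi):=-\frac1\pi\int_\bR\log|\xi-\xi'|\,q''(\xi')\,d\xi'$. We quote the inner profile from \cite[Proposition~3 and its proof]{watanabeB}.

\begin{prop}[Watanabe]\label{prop:q}
For small $\eps$, there are $q_\eps\in C^\infty(\bR)$ and $\bar v_\eps=v_*+O(\eps)$ such that
\[
q_\eps''+f\big(q_\eps,\bar v_\eps+\tfrac\eps D\cP q_\eps\big)=0,\qquad q_\eps(\pm\infty)=h_\pm(\bar v_\eps),\qquad q_\eps(0)=U(0),
\]
and $\|q_\eps-U\|_{W^{1,\infty}}=O(\eps)$. With constants independent of $\eps$, we have $|\cP q_\eps(\xi)|\le C(1+|\xi|)^{-1}$ and
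\[
\big|\partial_\xi^j\big(q_\eps-h_\pm(\bar v_\eps)\big)\big|\le C\big(\eps|\xi|^{-j-1}+e^{-|\xi|/C}\big)\qquad(\pm\xi\ge1,\ 0\le j\le2).
\]
\end{prop}

By \emph{interpolation} we mean the Landau--Kolmogorov inequality
\[
\|g\|_{C^j}\le C\|g\|_{C^0}^{1-j/m}\|g\|_{C^m}^{j/m},
\]
applied on convex sets of fixed size. It holds for functions with values in any Banach space. We also need the classical graph transform in the following form; see \cite{hirsch1977,bates2008}.

\begin{lem}\label{lem:graph}
Let $Y$ be a Banach space with closed unit ball $\bB$, let $m\ge1$, and let $S^t$ be a local semiflow on $\bR^d\times Y$. Suppose that, on $\bR^d\times\bB$, the maps $S^t$ with $0\le t\le2T$ are defined, are $C_0$-Lipschitz, and have uniformly continuous derivatives up to order $m$. Suppose also that, on this set,
\[
\|S^t(z,p)-(z,0)\|_{C^m}\le\eta\qquad(T\le t\le2T).
\]
If $\eta\le\eta_0(m,d)$, there is $\Sigma:\bR^d\to Y$ with $\|\Sigma\|_{C^m}\le C\eta$ whose graph is the union of all entire orbits in $\bR^d\times\bB$. For each $(z,p)\in\bR^d\times\bB$ there is $z'$ with
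\[
\|S^t(z,p)-S^t(z',\Sigma(z'))\|\le CC_02^{-t/T}\|p-\Sigma(z)\|\qquad(t\ge0).
\]
Here $C$ depends only on $m$ and $d$.
\end{lem}
\begin{proof}
We recall the argument. The map $S:=S^T$ sends the graph of a $1$-Lipschitz function $\bR^d\to\bB$ onto the graph of a $C\eta$-Lipschitz function. It multiplies vertical distances from such graphs by at most $C\eta$. Thus there is a unique fixed graph, and it equals $\bigcap_jS^j(\bR^d\times\bB)$. The induced transforms of the derivatives of order $1,\dots,m$ are fiber contractions with values of size $O(\eta)$. This gives the $C^m$ bound. For $T\le t\le 2T$, the map $S^t$ preserves $\bR^d\times\bB$ and commutes with $S$, so it preserves the graph. Since $S$ is a bijection of the graph, the same holds for all $t\ge0$.

The point $S^j(z,p)$ lies within $(C\eta)^j\|p-\Sigma(z)\|$ of the graph. Project it vertically onto the graph and apply $S^{-j}$, which is $2^j$-Lipschitz there. The resulting sequence converges geometrically, and its limit is the required point $(z',\Sigma(z'))$.
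\end{proof}

\section{Construction of approximate solutions}\label{sec:construction}
Fix $k$ and $\delta_*$. In this section and the next, $\bs\in\cC_k(\delta_*/4)$, and constants are independent of $\eps$ and $\bs$. Only finitely many derivatives are needed. ``Bounded derivatives'' means derivatives up to a fixed, sufficiently large order, on which smallness thresholds may depend.

Set $\|\phi\|_m:=\sum_{j\le m}\eps^j\|\phi^{(j)}\|_{L^\infty(\Gamma)}$ and $(\cG g)(x):=D^{-1}\int_\Gamma G(x,\gamma(y))g(y)\,dy$. The function $\cG g$ has mean zero and constant Laplacian in $\Omega$. Its flux $D\dn\cG g$ equals $g$ on $\Gamma$ and vanishes on $\partial\Omega\setminus\Gamma$. We have
\begin{equation}\label{eq:G-est}
\|\cG g\|_m\le C\|g\|_m,\quad
\|\cG(\eps^2\phi'')\|_m\le C\eps\|\phi\|_{m+2},\quad
\|\cG(\eps^2\phi'')\|_{L^2(\Omega)}\le C\eps^{3/2}\|\phi\|_1 .
\end{equation}
The first bound holds because $G_0\in L^1$ and $R$ is smooth. For the second, put $G_0^\eps:=-\frac1{2\pi}\log(\sin^2(\pi s/L)+\eps^2)$. Then $\|G_0-G_0^\eps\|_{L^1}=O(\eps)$ and $\|(G_0^\eps)''\|_{L^1}=O(\eps^{-1})$, and we integrate by parts twice against $G_0^\eps+R$. For $m=0$, these two bounds also hold in $C(\bar\Omega)$, the second by the maximum principle. For the third, $\cG:H^{-3/2}(\Gamma)\to L^2(\Omega)$ is bounded by duality with $H^2$ regularity, and $\|\phi\|_{H^{1/2}}\le C\eps^{-1/2}\|\phi\|_1$.

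Let $\rho:=\delta_*/50$. Take an even cutoff $\chi$ that equals $1$ on $[-\rho,\rho]$ and is supported in $(-2\rho,2\rho)$. Set $\chi_i(s):=\chi((s-s_i)/2)$. If $s_i$ is the front nearest to $s$, we write $\xi:=\sigma_i(s-s_i)/\eps$. A profile $q$ is glued onto $\Gamma$ by
\[
[q]_\bs(s):=q(\pm\infty)+\chi(s-s_i)\big(q(\xi)-q(\pm\infty)\big)\qquad(\pm\xi\ge0).
\]
This function is smooth, and $[U]_\bs-U_\bs$ is exponentially small.

\subsection{Expansion of the front speeds}
The next lemma is the $n$-front version of \cite[Propositions~10 and~11]{watanabeB}.

\begin{lem}\label{lem:glued}
Let $e:=\eps^2[q_\eps]_\bs''+f\big([q_\eps]_\bs,\bar v_\eps+\cG(\eps^2[q_\eps]_\bs'')\big)$. Then $\|e\|_0=O(\eps^2)$, and
\[
e=-\eps^2\frac{\Delta h}{D}F_i(\bs)f_v(U(\xi),v_*)+O\big(\eps^3(1+|\xi|)\big)\qquad(|s-s_i|\le\rho).
\]
\end{lem}
\begin{proof}
The computation is given in Appendix~\ref{app:glued}.
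\end{proof}

Given $\bs$ and a small number $\mu$, we seek a function $u$ and speeds $c\in\bR^n$ such that
\begin{equation}\label{eq:qs}
\left\{
\begin{aligned}
&g+f(u,v)=0\ \text{ on }\Gamma,\qquad u(s_i)=U(0)\quad(1\le i\le n),\\
&g:=\eps^2u''+\eps\sum_ic_i\chi_iu',\qquad v:=\bar v_\eps+\mu+\cG g .
\end{aligned}
\right.
\end{equation}
Such a pair $(u,v)$ satisfies the boundary conditions of \eqref{eq:model} exactly. We denote its mass by $\mathfrak m(\bs,\mu)$, and we abbreviate
\[
\omega:=\eps^2+|\mu|,\qquad\hat\eps:=(\eps+|\mu|)^{3/4}.
\]
The symbol $o(1)$ refers to the limit $(\eps,\mu)\to0$.

\begin{prop}\label{prop:qs}
There is $\delta_0>0$ such that, for small $\eps$ and $|\mu|$, \eqref{eq:qs} has exactly one solution with $\|u-[U]_\bs\|_2+|c|\le\delta_0$. For fixed $m$, it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\|u-[U]_\bs\|_m+\|v-v_*\|_{C(\bar\Omega)}=O(\eps+|\mu|)$.
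\item $\sigma_ic_i=-\alpha\mu+\eps^2\kappa F_i(\bs)+O(\hat\eps\omega)$.
\item The functions $c$ and $\mathfrak m$ have bounded derivatives in $(\bs,\mu)$. The derivatives $(\eps\partial_\bs)^j\partial_\mu^lu$ are bounded in $\|\cdot\|_m$, and $\|\partial_{s_i}u+\chi_iu'\|_0=O(\hat\eps)$.
\item $\partial_\mu\mathfrak m=|\Omega|+\int_\Gamma h_\pm'(v_*)\,ds+o(1)$, with the sign $+$ on the pulses.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1. Existence.}
Consider the operator
\[
(\phi,c)\mapsto\Big(\eps^2\phi''+f_u([U]_\bs,v_*)\phi+\eps\sum_ic_i\chi_i[U]_\bs',\ \big(\phi(s_i)\big)_i\Big),
\]
which has Fredholm index zero. We claim that $\|\phi\|_0+|c|$ is bounded by a constant times the maximum norm of the image. Otherwise there is a sequence with $\eps\to0$ and $\|\phi\|_0+|c|=1$ whose images tend to zero. Near $s_i$, a subsequence converges in the variable $\xi$ to a bounded solution of $\cL\phi+\sigma_ic_iU'=0$ with $\phi(0)=0$. Testing with $U'$ gives $c_i=0$, and then $\phi=0$. For large $|\xi|$, the coefficient $f_u$ is bounded above by a negative constant. The maximum principle therefore gives $\|\phi\|_0\to0$, a contradiction. Differentiating the equation, we see that the inverse is uniformly bounded from $\|\cdot\|_m$ to $\|\cdot\|_{m+2}$.

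By \eqref{eq:G-est}, the linearization of \eqref{eq:qs} at $([U]_\bs,0)$ differs from this operator by $O(\eps|\log\eps|+|\mu|)$. Here we used $\|\cG(\eps\chi_i[U]_\bs')\|_m=O(\eps|\log\eps|)$. The residual at $([U]_\bs,0)$ is $O(\eps+|\mu|)$, and the higher derivatives of the nonlinear map are uniformly bounded on bounded sets. The contraction principle gives existence, uniqueness and (a). By Lemma~\ref{lem:glued}, the residual at $([q_\eps]_\bs,0)$ is $O(\omega)$. Hence $\phi:=u-[q_\eps]_\bs$ satisfies $\|\phi\|_2+|c|=O(\omega)$.

\textbf{Step 2. The speeds.}
Expand \eqref{eq:qs} about $[q_\eps]_\bs$. For $|\xi|\le\rho/\eps$, Lemma~\ref{lem:glued} and the preceding bounds give
\[
\cL\phi+\sigma_ic_iU'+\Big(\mu-\eps^2\frac{\Delta h}DF_i\Big)f_v(U,v_*)=O\big(\omega^2+\omega\eps|\log\eps|+\eps^3(1+|\xi|)\big).
\]
Multiply by $U'$ and integrate. The boundary terms are exponentially small, and (b) follows.

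\textbf{Step 3. Dependence on the positions.}
For $\bs$ in a fixed small neighborhood of a configuration $\bs^0$, set
\[
\Theta_\bs(y):=y+\sum_i(s_i-s_i^0)\chi\big((y-s_i^0)/2\big),\qquad\hat u:=u\circ\Theta_\bs .
\]
In the equation for $\hat u$, the operator $\partial_s$ becomes $(\Theta_\bs')^{-1}\partial_y$. The kernel of $\cG$ becomes $D^{-1}(G_0(y-y')+R_\bs(y,y'))\Theta_\bs'(y')$, where $R_\bs$ is smooth in all variables and independent of $\eps$. The side conditions become $\hat u(s_i^0)=U(0)$. Thus the transformed equation has uniformly bounded derivatives in $(\hat u,c,\bs,\mu)$. By the implicit function theorem, $\hat u$ and $c$ have bounded derivatives in $(\bs,\mu)$. The chain rule gives the first two assertions of (c).

The map $\Theta_\bs$ is a translation on $|y-s_i^0|\le2\rho$, so $[U]_\bs\circ\Theta_\bs=[U]_{\bs^0}$. Hence $\hat u-[U]_{\bs^0}=O(\eps+|\mu|)$, and interpolation in $\bs$ gives $\partial_{s_i}\hat u=O(\hat\eps)$. At $\bs=\bs^0$, this derivative is $\partial_{s_i}u+\chi_iu'$.

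\textbf{Step 4. The mass.}
By (a) and (c), $\partial_\mu(\eps c_i\chi_iu')\to0$ in $L^2(\Gamma)$. With \eqref{eq:G-est}, this gives $\partial_\mu v\to1$ uniformly and $\partial_\mu g\to0$ as a distribution. Differentiating \eqref{eq:qs}, we find that every weak-$*$ limit of $\partial_\mu u$ equals $-f_v/f_u=h_\pm'(v_*)$. This proves (d).
\end{proof}

\subsection{Mass constraint and residual estimates}
Write $\bs=\ba+\lambda\bm\sigma$ with $-\bm\sigma\cdot\ba=2w_*$. By (a) and \eqref{eq:w},
\begin{equation}\label{eq:mass}
\mathfrak m=M-n\Delta h\,\lambda+O(\eps+|\mu|).
\end{equation}
By (c) and interpolation, the $\bs$-derivative of the error is $O(\hat\eps)$. Define $\nu$ by
\[
\mu=\nu+\eps^2\frac{\Delta h}D\bar F(\ba).
\]
For $\ba\in\cS_k(\delta_*/3)$ and small $|\nu|$, the equation $\mathfrak m=M$ has a unique small solution $\lambda(\ba,\nu)$. It has bounded derivatives, and
\[
\lambda=O(\eps+|\nu|),\qquad\partial_\ba\lambda=O(\hat\eps),\qquad\partial_\nu\lambda=\lambda_*+o(1).
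\]
The constant $\lambda_*$ is positive by (d), since $h_\pm'>0$. Thus $(\ba,\nu)\mapsto\bs$ is a diffeomorphism onto its image. Its Jacobian $\mathsf J$ and the inverse $\mathsf J^{-1}$ are bounded.

Let $b=(b^\parallel,b^\perp):=\mathsf J^{-1}c$ be the velocity in the coordinates $(\ba,\nu)$. Explicitly,
\[
b^\parallel=c-\tfrac1n(\bm\sigma\cdot c)\bm\sigma,\qquad\partial_\nu\lambda\,b^\perp=\tfrac1n\bm\sigma\cdot c-\partial_\ba\lambda\,b^\parallel.
\]
With $\gamma_*:=\alpha/\lambda_*$, property (b) gives
\begin{equation}\label{eq:b}
b^\parallel=\eps^2\kappa V(\ba)+O(\hat\eps\omega),\qquad b^\perp=-(\gamma_*+o(1))\nu+O(\eps^{11/4}).
\end{equation}

We now use the fast time $\tau:=t/\eps$ and the variable $z=(z^\parallel,\zeta):=(\ba,\nu)/\eps$. Let $W(z):=(u,v)\in X_M$. By (c), $W$ has bounded derivatives in $z$. In the rest of this section a dot denotes $b\cdot\partial_z$, the derivative along $z_\tau=b$. The residual is
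\[
r=(r_\Gamma,r_\Omega):=\big(\eps^2u''+f(u,v)-\dot u,\ D\Delta v-\dot v\big).
\]
It has mass zero, because the boundary conditions hold exactly and $W$ has constant mass. We measure it in $C(\Gamma)\times L^2(\Omega)$, where it has bounded derivatives in $z$.

\begin{prop}\label{prop:residual}
We have $\|r\|\le C(\eps|\nu|+\nu^2+\eps^{7/2})$.
\end{prop}
\begin{proof}
We have $\dot\bs=\eps c$, and \eqref{eq:b} gives $\dot\mu=O(\eps|\nu|+\eps^{15/4})$. By \eqref{eq:qs} and (c),
\[
r_\Gamma=-\eps\sum_ic_i(\partial_{s_i}u+\chi_iu')-\dot\mu\,\partial_\mu u=O(\eps|\nu|+\eps^{15/4}).
\]
Since $\Delta v$ is constant and $r$ has mass zero, $r_\Omega=-|\Omega|^{-1}\int_\Gamma r_\Gamma-\cG\dot g$. Moreover, $\|\dot u\|_1=O(\omega)$, $\dot c=O(\eps\omega)$ and $\|\eps u'\|_{L^2(\Gamma)}=O(\eps^{1/2}+|\mu|)$. We apply the last bound in \eqref{eq:G-est} to the term $\eps^2\dot u''$ of $\dot g$, and estimate the other terms in $L^2(\Gamma)$. This gives $\|\cG\dot g\|_{L^2(\Omega)}\le C(\eps^{3/2}\omega+\omega^2)$, which suffices.
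\end{proof}

\section{Reduction to finite dimension}\label{sec:reduction}
For $p=(\phi,\psi)\in X$, define
\[
Z_i:=\eps\partial_{s_i}[U]_\bs,\qquad
\ell_i(p):=\frac{\langle\phi,Z_i\rangle_{L^2(\Gamma)}}{\|Z_i\|_{L^2(\Gamma)}^2},\qquad
\ell(z)p:=\mathsf J^{-1}\big(\ell_i(p)\big)_i .
\]
The functional $\ell(z)$ is bounded, with bounded derivatives in $z$. Interpolation in $z$, applied to (a), gives
\begin{equation}\label{eq:damping}
\partial_zW\,\ell p=\sum_i\ell_i(p)(Z_i,0)+O(\hat\eps\|p\|_X)\quad\text{in }X.
\end{equation}
The function $W(z)+p$ solves \eqref{eq:model} if $(z,p)$ solves
\begin{equation}\label{eq:ext}
\left\{
\begin{aligned}
z_\tau&=b(z)+\ell(z)p,\\
p_\tau&=\big(\eps^2\phi''+\mathcal F,\ D\Delta\psi\big)-\partial_zW(z)\,\ell(z)p+r(z),\\
D\dn\psi&=-\mathcal F\,\mathbf 1_\Gamma,\qquad\mathcal F:=f(W(z)+p)-f(W(z)).
\end{aligned}
\right.
\end{equation}
This system preserves the condition that $p$ has mass zero, that is, $p\in X_0$. We impose no orthogonality condition on $p$, since the term containing $\ell$ damps the translation modes.

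We work with mild solutions. The Gaussian bound for the Neumann heat kernel controls the linear problem with a surface source in $C(\Gamma)$, a bulk source in $L^2(\Omega)$ and a flux in $C(\Gamma)$. If $\mathsf N(\tau)$ is the sum of their norms, then
\begin{equation}\label{eq:duhamel}
\|p(\tau)\|_X\le\|p(0)\|_X+C\int_0^\tau\big(1+(\tau-\tau')^{-1/2}\big)\mathsf N(\tau')\,d\tau' .
\end{equation}
By the singular Gronwall inequality, the usual bounds on solution maps and their derivatives over bounded time intervals are therefore uniform in $\eps$.

\subsection{The linearized operator}
Freeze $z$, drop $r$, and replace $\mathcal F$ by $f_u(W)\phi+f_v(W)\psi$. Let $e^{\tau\cA(z)}$ be the resulting semigroup on $X_0$.

\begin{lem}\label{lem:linear}
There is $T_0$ such that $\|e^{T_0\cA(z)}\|\le\frac12$ for all small $\eps$ and $|\nu|$.
\end{lem}
\begin{proof}
Suppose not. Then there are $\eps_j,\nu_j\to0$ and solutions $p_j$ with $\|p_j(0)\|=1$ and $\|p_j(j)\|>\frac12$. Let $\tau_j$ maximize $(1+\tau)\|p_j(\tau)\|$ on $[0,j]$. By \eqref{eq:duhamel}, $\tau_j\to\infty$. Replace $p_j$ by $p_j(\tau_j+\cdot)/\|p_j(\tau_j)\|$. Then $\|p_j(0)\|=1$, and $\|p_j(\tau)\|\le1+o(1)$ locally uniformly for $\tau\le0$. We may assume that the configurations converge.

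\textbf{Step 1. The outer limit.}
The sources and fluxes of $\psi_j$ are bounded. By parabolic H\"older estimates, a subsequence of $\psi_j$ converges locally uniformly on $(-\infty,0]\times\bar\Omega$ to some $\psi$. We may also assume that $\phi_j\to\phi$ weakly-$*$. The coefficients converge boundedly almost everywhere to $f_u^\pm$ and $f_v^\pm$, their values at $(h_\pm(v_*),v_*)$. The term \eqref{eq:damping} tends to zero in $L^1$. With $a:=-f_u^\pm/f_v^\pm>0$, the limit is a bounded weak solution of
\[
\phi_\tau=f_v^\pm(\psi-a\phi),\qquad\psi_\tau=D\Delta\psi,\qquad D\dn\psi=-f_v^\pm(\psi-a\phi)\mathbf 1_\Gamma,
\]
and it has mass zero. The energy $\mathcal E:=\int_\Gamma a\phi^2+\int_\Omega\psi^2$ satisfies
\[
-\frac12\mathcal E_\tau=\mathcal D:=\int_\Gamma f_v^\pm(\psi-a\phi)^2+D\int_\Omega|\nabla\psi|^2 .
\]
Let $\bar\psi$ be the mean of $\psi$. By the Poincar\'e and trace inequalities, $\psi-\bar\psi$ and $\phi-\bar\psi/a$ are $O(\mathcal D^{1/2})$ in $L^2$. The mass condition then gives $\bar\psi\,(|\Omega|+\int_\Gamma a^{-1})=O(\mathcal D^{1/2})$. Hence $\mathcal E\le C\mathcal D$. Since $\mathcal E$ is bounded on $(-\infty,0]$, it vanishes. In particular $\psi_j\to0$, so $|\phi_j(0,y_j)|\to1$ at suitable points $y_j\in\Gamma$.

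\textbf{Step 2. The inner limit.}
Rescale space by $\eps_j$ near $y_j$. By parabolic estimates, a subsequence converges to a nonzero bounded function $\phi$ on $(-\infty,0]\times\bR$. If the rescaled distance from $y_j$ to the fronts tends to infinity, then $\phi_\tau=\phi_{\xi\xi}+f_u^\pm\phi$. The maximum principle gives $\phi=0$, a contradiction. Otherwise, after centering at the front,
\[
\phi_\tau=\cL\phi-\langle\phi,U'\rangle\|U'\|_{L^2}^{-2}\,U' .
\]
Then $\langle\phi,U'\rangle_\tau=-\langle\phi,U'\rangle$, so boundedness forces $\langle\phi,U'\rangle=0$. Choose $a_0,\xi_0>0$ with $f_u(U,v_*)\le-a_0^2$ for $|\xi|\ge\xi_0$. Compare $\pm\phi$ there with $Ce^{-a_0|\xi|}+e^{-a_0^2(\tau-\tau_0)}$ and let $\tau_0\to-\infty$. This shows that $\phi$ is bounded in $L^2(\bR)$. The spectral gap of $\cL$ gives $\phi=0$, again a contradiction.
\end{proof}

Write $e^{\tau\cA}$ as a product of factors $e^{T_0\cA}$ and one bounded factor. The Leibniz rule gives, for some $\beta>0$,
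\begin{equation}\label{eq:decay}
\|\partial_z^je^{\tau\cA(z)}\|\le C_je^{-\beta\tau}.
\end{equation}
While $\|p\|$ and $|\nu|$ are small, $z$ varies slowly. Thus Lemma~\ref{lem:linear} and \eqref{eq:duhamel} also show that solutions of \eqref{eq:ext} satisfy
\begin{equation}\label{eq:step}
\|p(\tau+T_0)\|\le\tfrac34\|p(\tau)\|+C\sup_{[\tau,\tau+T_0]}\|r\| .
\end{equation}

\subsection{The invariant manifold}
We may assume that $O$ is nonempty; otherwise \eqref{eq:mass} shows that part (iii) of Theorem~\ref{thm:reduction} is vacuous as well. We first extend \eqref{eq:ext} to all $z$. For $\ba$ in the hyperplane $-\bm\sigma\cdot\ba=2w_*$, let $\mathbf e(\ba)$ be the configuration of $k$ equal, equally spaced pulses in this hyperplane with the same value of $\sum_ia_i$. Let $\chi_*:\bR\to[0,1]$ be smooth, vanish on $(-\infty,0.4\delta_*]$ and equal $1$ on $[\delta_*/2,\infty)$. In all coefficients of \eqref{eq:ext}, replace $\ba$ by
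\[
\mathbf e(\ba)+\big(\ba-\mathbf e(\ba)\big)\prod_{i=1}^n\chi_*(a_{i+1}-a_i)\in\cS_k(\delta_*/3).
\]
Also replace $\zeta$ by a smooth function of $\zeta$ that has values in $[-3,3]$, has bounded derivatives, and equals $\zeta$ on $[-2,2]$. The system is unchanged on
\[
\mathcal U:=\{z\mid\ba\in\cS_k(\delta_*/2),\ |\zeta|<2\}.
\]
It commutes with relabeling, so the unique graphs obtained below are invariant under relabeling. In the modified coefficients, $\nu=O(\eps)$ and $\hat\eps=O(\eps^{3/4})$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\textbf{Step 1. Elimination of $p$.}
We have $b=O(\eps)$ and $r=O(\eps^2)$. By interpolation, both tend to zero in $C^m$ as functions of $z$. Put $p=\delta_1\hat p$. For $\|\hat p\|\le1$ and $0\le\tau\le2T$, the solution map differs in $C^m$ from $(z,e^{\tau\cA(z)}\hat p)$ by at most $C_T(\delta_1+o(1)/\delta_1)$. Take $m=42$. Using \eqref{eq:decay}, choose first $T$ large, then $\delta_1$ small, and then $\eps$ small. Lemma~\ref{lem:graph} gives an attracting invariant graph $p=\Sigma(z)$ that is bounded in $C^{42}$. By \eqref{eq:step}, each orbit on this graph satisfies
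\begin{equation}\label{eq:sup}
\sup_{\tau\in\bR}\|p\|\le C\sup_{\tau\in\bR}\|r\| .
\end{equation}
Hence $\Sigma=O(\eps^2)$, and interpolation gives $\|\Sigma\|_{C^{14}}=O(\eps^{4/3})$.

On $\mathcal U$, the map $W+\Sigma$ differs from $([U]_\bs,v_*)$ by $o(1)$ in $C^1$. Moreover,
\[
\|[U]_\bs-[U]_{\bs'}\|_0\ge C^{-1}\min\big(1,\operatorname{dist}(\bs,\bs')/\eps\big).
\]
So $W+\Sigma$ embeds $\mathcal U$, modulo relabeling, into $X_M$. It is a copy of the vector field
\begin{equation}\label{eq:n-dim}
\frac{dz}{dt}=\eps^{-1}(b+\ell\Sigma)(z).
\end{equation}
To see that it is attracting, let $w(0)$ be close to $(W+\Sigma)(z_0)$ and solve the modified system with initial value $(z_0,w(0)-W(z_0))$. By Lemma~\ref{lem:graph}, this solution stays close to an orbit on the graph and converges to it exponentially. While that orbit keeps a fixed distance from $\partial\mathcal U$, the solution remains over $\mathcal U$, and hence $w=W(z)+p$. The constants are independent of $\eps$.

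\textbf{Step 2. Elimination of $\nu$.}
By \eqref{eq:b} and interpolation, the right-hand side of \eqref{eq:n-dim} equals $(0,-\gamma_*\zeta)+o(1)$ in $C^{14}$ on $|\zeta|\le2$. The sign of $\gamma_*$ is that of $J'(v_*)$. Apply Lemma~\ref{lem:graph} again, reversing time if $\gamma_*<0$. We obtain an invariant graph $\zeta=\Sigma_1(z^\parallel)$ that is bounded in $C^{14}$. Define
\[
W_\eps(\ba):=(W+\Sigma)(z),\qquad\eps^2\kappa V_\eps(\ba):=(b+\ell\Sigma)^\parallel(z),\qquad z=\big(\ba/\eps,\Sigma_1(\ba/\eps)\big).
\]
Then $W_\eps$ is a copy of $\eps^2\kappa V_\eps$, and (a) gives the second assertion of (i). If $\gamma_*>0$, then $W_\eps$ is a composition of two attracting copies with uniform constants. If $\gamma_*<0$, the linearization of \eqref{eq:n-dim} at any equilibrium on the graph has an eigenvalue near $-\gamma_*>0$. This proves (ii).

\textbf{Step 3. Convergence in $C^1$.}
On the second graph,
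\begin{equation}\label{eq:nu}
\nu_t=-(\gamma_*+o(1))\nu+O\big(\eps^{11/4}+\|p\|\big).
\end{equation}
Together with \eqref{eq:sup} and Proposition~\ref{prop:residual}, this shows that every entire orbit on it satisfies
\[
\sup|\nu|\le C\big(\eps^{11/4}+\sup\|p\|\big),\qquad\sup\|p\|\le C\big(\eps\sup|\nu|+\eps^{7/2}\big).
\]
Therefore $\nu=O(\eps^{11/4})$ and $p=O(\eps^{7/2})$. For $|\nu|\le3\eps$, we have $b^\parallel=O(\eps^{7/4})$ and $\partial_\nu^2b^\parallel=O(1)$. A difference quotient with step $\eps$ gives $\partial_\nu b^\parallel=O(\eps^{3/4})$. Now write $\eps^2\kappa(V_\eps-V)=e_1+e_2$, where
\[
e_1:=b^\parallel|_{\nu=0}-\eps^2\kappa V=O(\eps^{11/4}),\qquad e_2:=\eps^2\kappa V_\eps-b^\parallel|_{\nu=0}=O(\eps^{7/2}).
\]
The function $e_1$ is bounded in $C^{14}$ with respect to $\ba$, so $\partial_\ba e_1=O(\eps^{5/2})$. The function $e_2$ is bounded in $C^{14}$ with respect to $\ba/\eps$, so $\eps\partial_\ba e_2=O(\eps^{13/4})$. Dividing by $\eps^2\kappa$ proves (i).

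\textbf{Step 4. Stationary solutions.}
Let $w_0=(u,v)$ in (iii) be stationary. The equation gives $\|u-[U]_\bs\|_2\le C\delta$. After moving the fronts by $O(\eps\delta)$, we may assume $u(s_i)=U(0)$. Then $(u,0)$ solves \eqref{eq:qs}, where $\bar v_\eps+\mu$ is the mean of $v$. For small $\delta$, it is the solution in Proposition~\ref{prop:qs}. Property (b) gives $\mu=O(\eps^2)$, and \eqref{eq:mass} gives $\lambda=O(\eps)$. Thus $w_0=W(z)$ with $\ba\in O$, $\zeta=O(\eps)$, $b(z)=0$ and $r(z)=0$. So $(z,0)$ is an equilibrium of \eqref{eq:ext}, and it lies on both graphs.

\textbf{Step 5. The pinning stage.}
Let $\gamma_*>0$ and let $w_0$ be as in (iii). Its mass forces $\lambda=O(\delta)$. Hence $w_0=W(z)+p$ with $|\nu|+\|p\|=O(\delta)$. Solve the unmodified system \eqref{eq:ext} with this initial value. As long as $|\nu|+\|p\|$ is small and $\ba\in O$, we have $\|r\|\le C(\nu^2+\eps^2)$ and $|\nu_\tau|\le C\eps$. Iterating \eqref{eq:step} gives, for some $\beta>0$,
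\[
\|p\|\le C\big(\delta e^{-\beta t/\eps}+\nu^2+\eps^2\big).
\]
Equation \eqref{eq:nu} still holds, by \eqref{eq:b}. It follows that
\[
|\nu(t)|\le C(\delta e^{-\gamma_*t/2}+\eps^2),\qquad|\ba(t)-\ba(0)|\le C(\delta+\eps^2t).
\]
For small $\delta$, these bounds continue up to $t=4\gamma_*^{-1}|\log\eps|$. At that time $\zeta=O(\eps)$, $p=O(\eps^2)$ and $\ba\in\cS_k(\frac32\delta_*)$. Since $\Sigma_1=O(\eps^{7/4})$ by Step~3, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For $k=1$, the symmetry of $G_\Gamma$ and $H_\Gamma$ gives $V_1=V_2=(F_1-F_2)/2=-E'(s_0)/4$. Since $O$ is compact, the first two assertions follow from Theorem~\ref{thm:reduction}. The pulse of \cite[Theorem~2]{watanabeB} has mass $M$. By its construction, it is $o(1)$-close in $X$ to $(U_\bs,v_*)$, where $\bs\to(s_{0,*}-w_*,s_{0,*}+w_*)$. By (iii), it corresponds to a zero of $V_\eps$ tending to $s_{0,*}$. At this zero $V_\eps'=-E''(s_{0,*})/4+o(1)$, and (ii) completes the proof.
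\end{proof}

\section{Competition between pulses}\label{sec:competition}

\begin{proof}[Proof of Theorem~\ref{thm:competition}]
In the coordinates $\sigma_is_i$, the field $V$ is the orthogonal projection of $(F_i)$ onto the vectors with zero sum. Hence
\begin{equation}\label{eq:div}
\operatorname{div}V=\sum_iA_{ii}-\frac1n\sum_{i,j}A_{ij},\qquad A_{ij}:=\sigma_j\partial_{s_j}F_i .
\end{equation}
Since $\partial_2H_\Gamma=\partial_2R$ on the diagonal, we have $A=A^0+A^R$, where
\begin{gather*}
A^0_{ij}=G_0''(s_i-s_j)\quad(i\ne j),\qquad A^0_{ii}=-\sum_{j\ne i}\sigma_i\sigma_jA_{ij}^0,\\
A^R_{ij}=\partial_2^2R(s_i,s_j)+\delta_{ij}\sum_l\sigma_i\sigma_l\,\partial_1\partial_2R(s_i,s_l).
\end{gather*}
The contribution of $A^R$ to \eqref{eq:div} is at most $2n^2N_\Omega/(\pi L^2)$ in absolute value.

For $A^0$, we use $G_0''(s)=\frac1\pi\sum_{m\in\mathbb Z}(s+mL)^{-2}$. Set $S_l:=\sum_{i=1}^n(s_{i+l}-s_i)^{-2}$. Let $S$ be the sum of $S_l$ over all $l\ge1$ not divisible by $n$, and let $S^{\rm ev}$ be the part with $l$ even. The contribution of $A^0$ to \eqref{eq:div} is
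\[
\frac2\pi\Big[\Big(1-\frac1n\Big)(S-2S^{\rm ev})-\frac1nS\Big].
\]
The inequality $(a+a')^{-2}\le\frac18(a^{-2}+a'^{-2})$ gives $S_{2l}\le S_l/4$, and thus $S^{\rm ev}\le S/4$. We need a slightly better bound, which takes the omitted multiples of $n$ into account.

By Jensen's inequality, $S_l\le S_1/l^2$. In the bracket above, $S_l$ has the coefficient $1-\frac2n$ for odd $l$ and $-1$ for even $l$. Each even $l$ is $2^jl'$ with $l'$ odd and $j\ge1$, and $S_{2^jl'}\le4^{-j}S_{l'}$. For odd $l'\ge3$, the terms $S_{2^jl'}$ with $j\ge1$ therefore sum to at most $S_{l'}/3\le(1-\frac2n)S_{l'}$, as $n\ge4$. Only the powers of two remain, and the bracket is at least
\[
\Big(1-\frac2n-\sum_{j\ge1,\ n\nmid2^j}4^{-j}\Big)S_1\ge\Big(\frac12-\frac1n\Big)S_1 .
\]
Indeed, the sum over $j$ equals $\frac14$ if $n=4$, and it is at most $\frac13\le\frac12-\frac1n$ if $n\ge6$. Finally, $S_1\ge n^3/L^2$ by convexity. So the contribution of $A^0$ is at least $2n^2(k-1)/(\pi L^2)$, and $\operatorname{div}V\ge\beta_k$.

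For small $\eps$, Theorem~\ref{thm:reduction}(i) gives $\operatorname{div}V_\eps\ge\beta_k/2$ on $O$. The set $O$ has finite volume, so Liouville's formula gives the measure bound. A compact Lyapunov stable invariant set would have a neighborhood in $O$ whose orbits never leave $O$. The measure bound excludes this.
\end{proof}

\section{Realization of vector fields}\label{sec:realization}
We now fix $f$, $D$ and $M$ as in Theorem~\ref{thm:universal}. The auxiliary notation of Sections~\ref{sec:construction}--\ref{sec:competition} is no longer in use.

Let $Q$ be a smooth vector field on a finite-dimensional vector space. We call $Q$ \emph{realizable with $k$ pulses} if the conclusion of Theorem~\ref{thm:universal}(i) holds for every ball $B$ and every $\eta>0$, with a copy contained in a $k$-pulse manifold $W_\eps(O)$. This property is unchanged by linear changes of variables and by positive constant factors. A matrix is called \emph{stable} if its eigenvalues have negative real parts.

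\begin{lem}\label{lem:fast}
Suppose that the fields $(g_j(x,y),K_jh_j(x,y))$ are realizable with $k$ pulses. Assume that $K_j\to\infty$, and that $g_j\to g$ and $h_j\to\mathsf By$ in $C^1_{\rm loc}$, where $g$ is smooth and $\mathsf B$ is stable. Then $g(\cdot,0)$ is realizable with $k$ pulses.
\end{lem}
\begin{proof}
Given $B$, realize the $j$th field with $\eta=1/j$ on a ball containing $\bar B\times\{|y|\le2\}$. After division by $K_j$, the realized field is $(0,\mathsf By)+o(1)$ in $C^1$ as $j\to\infty$, uniformly for small $\eps$. Cut off the error outside $\bar B\times\{|y|\le2\}$. Lemma~\ref{lem:graph}, with $m=1$ and $T$ large, gives an attracting graph $y=\Sigma(x)$ over $B$, and $\|\Sigma\|_{C^1}\to0$ as $j\to\infty$. Before division by $K_j$, the field on this graph is $g(x,\Sigma(x))+o(1)$. It tends to $g(x,0)$ in $C^1(B)$.
\end{proof}

\subsection{Conformal coordinates and convex domains}
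Let $\Phi$ map the unit disk conformally onto $\Omega$. On $\Gamma\setminus\{\Phi(-1)\}$ we use the coordinate $x:=\tan(\theta/2)$ of the point $\Phi(e^{i\theta})$. Set
\[
p(\theta):=-\log|\Phi'(e^{i\theta})|,\qquad b(x):=\frac{dx}{ds}=\frac{1+x^2}2e^{p(\theta)}.
\]
For $y,y'\in\Gamma$, the function $G(\cdot,y)-G(\cdot,y')$ is harmonic with flux $\delta_y-\delta_{y'}$. Up to a constant, it is therefore conformally invariant. It follows that $G_\Gamma(s,y)+\frac1\pi\log|x(s)-x(y)|$ is a function of $s$ plus a function of $y$. Up to a term independent of $i$, which does not affect $V$, we obtain
\begin{equation}\label{eq:conformal}
\pi F_i=\sum_{j\ne i}\frac{\sigma_jb(x_j)}{x_i-x_j}-\frac{\sigma_i}2b'(x_i),\qquad x_i:=x(s_i).
\end{equation}
The next lemma shows that convexity allows us to prescribe the data in this formula.

\begin{lem}\label{lem:jets}
Let $x_1<\dots<x_n$, $b_j\in(0,\frac12)$, $b_j'\in\bR$ and $\eta>0$. There is a conformal map $\Phi$ onto an $\eta$-round domain such that $\|\Phi'-1\|_{L^2(d\theta)}<\eta$ and
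\[
b(x_j)=b_j,\qquad b'(x_j)=b_j'\qquad(1\le j\le n).
\]
If the data depend continuously on a parameter in a compact interval, then $\Phi$ can be chosen to depend continuously on it.
\end{lem}
\begin{proof}
Let $\cK$ be the convex set of smooth positive functions $\varkappa$ on the circle with mean $1$ and $\|\varkappa-1\|_{L^1}<\eta'$. For $\varkappa\in\cK$, define $\Phi$ by $\Phi(0)=0$ and the Schwarz--Christoffel formula
\[
\log\Phi'(z)=-\frac1\pi\int_0^{2\pi}\log(1-ze^{-i\varphi})\,(\varkappa(\varphi)-1)\,d\varphi .
\]
Then $\operatorname{Re}(1+z\Phi''/\Phi')$ is the Poisson integral of $\varkappa$. So $\Phi$ maps the disk conformally onto a smooth convex domain with curvature $\varkappa/|\Phi'|>0$. We have $|\arg\Phi'|\le\eta'/2$. By Jensen's inequality,
\[
\int(e^{|p|}-1)^2d\theta\le\int(e^{2|p|}-1)\,d\theta\le\int\Big(\exp\Big(\frac{2\eta'}\pi\big|\log|1-e^{i\theta}|\big|\Big)-1\Big)d\theta,
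\]
which tends to zero with $\eta'$. For small $\eta'$, the domain is therefore $\eta$-round and $\|\Phi'-1\|_{L^2}<\eta$.

Let $\theta_j$ correspond to $x_j$, and consider the affine map $\mathcal J\varkappa:=\big((p(\theta_j))_j,(p'(\theta_j))_j\big)$. We must attain a given point of $(-\infty,0)^n\times\bR^n$. By mollification, the closure of $\mathcal J\cK$ contains the image of $1-\frac a{2\pi}+a\,\mathsf m$, whenever $a>0$ is small and $\mathsf m$ is a probability measure supported away from the $\theta_j$. Fix $t>0$ and let $r\downarrow0$ in the two choices
\[
\mathsf m=\tfrac12(\delta_{\theta_j-r}+\delta_{\theta_j+r}),\ a=\pi t/|\log r|,\qquad\text{and}\qquad\mathsf m=\delta_{\theta_j\mp r},\ a=\pi tr.
\]
In the first case $p(\theta_j)\to-t$, and in the second $p'(\theta_j)\to\pm t$. In both cases all other components tend to zero. By convexity, the closure of $\mathcal J\cK$ contains $(-\infty,0]^n\times\bR^n$. A convex subset of $\bR^{2n}$ has the same interior as its closure, so the given point lies in $\mathcal J\cK$.

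The linear part of $\mathcal J$ is onto, so $\mathcal J$ has continuous local sections through every point of $\cK$. Since $\cK$ is convex, these can be patched by a partition of unity.
\end{proof}

\subsection{Networks of fronts}
Let $\bH_N:=\{y\in\bR^N\mid\sum_iy_i=0\}$, and let $P$ denote the orthogonal projection onto it.

\begin{prop}\label{prop:cauchy}
Let $N\ge2$, let $x_1<\dots<x_N$, let $q_1,\dots,q_N$ be nonzero real numbers, and let $a_i\in C^\infty(\bR)$. Then the vector field
\begin{equation}\label{eq:cauchy}
y\mapsto P\Big(\sum_{j\ne i}\frac{q_jy_j}{x_i-x_j}+a_i(y_i)\Big)_{i=1}^N\quad\text{on }\bH_N
\end{equation}
is realizable, with a number of pulses that depends only on the signs of $q_1,\dots,q_N$.
\end{prop}
\begin{proof}
\textbf{Step 1. Alternating charges.}
Assume first that $N=n=2k$ and $q_j=\sigma_jb_j$ with $0<b_j<\frac12$. Assume also that, on the unit disk, the fronts $x_j$ bound pulses of total length $2w_*$. We show that $k$ pulses suffice.

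For a large number $\Lambda$, set
\[
b_j':=2\sigma_j\Big(\Lambda+\sum_{l\ne j}\frac{q_l}{x_j-x_l}\Big).
\]
Let $x_n$ vary in a short interval about its given value, and apply Lemma~\ref{lem:jets}. For the disk, the difference between the total pulse length and $2w_*$ changes sign on this interval. Arc lengths and area converge to those of the disk as $\|\Phi'-1\|_{L^2}\to0$. So the sign change persists, with $w_*$ now computed from \eqref{eq:w} for $\Omega$. After an arbitrarily small change of $x_n$, we thus have an $\eta$-round domain on which the fronts $x_j$ form a point of $\cS_k(0)$. At this point, the right-hand side of \eqref{eq:conformal} equals $-\Lambda$ for every $i$.

Next choose $B_j\in C_c^\infty(\bR)$, and replace $b$ by
\[
b_\delta(x):=b(x)+\delta^2\sum_jB_j\big((x-x_j)/\delta\big).
\]
The function $p$ changes by $O(\delta^2)$ in $C^0$ and by $O(\delta^{1/2})$ in $C^{1,1/2}$. It determines a holomorphic map $\Phi_\delta$ with $\Phi_\delta(0)=0$ and $\Phi_\delta'(0)>0$. By Privalov's theorem, $\Phi_\delta\to\Phi$ in $C^2$ on the closed disk. So the new domain is $\eta$-round for small $\delta$. Arc lengths and area change by $O(\delta^2)$. Hence, for the new domain, there is $\bs^\delta\in\cS_k(0)$ with $x(s_i^\delta)=x_i+O(\delta^2)$.

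Use the coordinates $s_i=s_i^\delta+\delta\sigma_iy_i$ with $y\in\bH_n$. Then $x(s_i)=x_i+\delta q_iy_i+O(\delta^2)$ in $C^1_{\rm loc}$. By \eqref{eq:conformal}, the field $\pi V$ becomes
\[
P\Big((Ay)_i-\frac{\sigma_i}2B_i'(q_iy_i)\Big)_i+O(\delta)\quad\text{in }C^1_{\rm loc}.
\]
The matrix $A$ does not depend on the $B_j$, and for $i\ne j$,
\[
A_{ij}=\sigma_jq_j\Big(\frac{b_j'}{x_i-x_j}+\frac{b_j}{(x_i-x_j)^2}\Big)=\frac{2\Lambda q_j}{x_i-x_j}+O(1)\qquad(\Lambda\to\infty).
\]
Choose $B_i$ so that $A_{ii}y_i-\frac{\sigma_i}2B_i'(q_iy_i)=2\Lambda a_i(y_i)$ on the given ball. Take $\Lambda$ large, the change of $x_n$ small, and then $\delta$ small. Then $\pi V/(2\Lambda)$ is as close to \eqref{eq:cauchy} as we wish in $C^1$ on this ball. The domain is now fixed, and Theorem~\ref{thm:reduction} gives the required copy for all small $\eps$.

\textbf{Step 2. General charges.}
The field \eqref{eq:cauchy} is unchanged if the $x_j$ are translated, or if the $x_j$ and $q_j$ are multiplied by a common positive factor. We may therefore assume that $|q_j|<\frac12$ and that all nodes lie in a short arc beginning at $\theta=-\pi$. Insert auxiliary nodes with charges $\pm\frac14$ in this arc, so that the signs alternate and both the first and the last sign are positive. Then add one negative node, placed so that the total pulse length on the disk is $2w_*$. Step~1 applies to the enlarged network.

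At the auxiliary nodes, take $a_i(y_i)=-Ky_i$. This contributes $K\mathsf B_0y$ to the field, where $\mathsf B_0$ is symmetric and negative semidefinite on $\bH_n$. Its kernel consists of the vectors that vanish at the auxiliary nodes, and so it is $\bH_N$. Split $\bH_n$ orthogonally into this kernel and its complement, and let $K\to\infty$. Lemma~\ref{lem:fast} yields \eqref{eq:cauchy}.
\end{proof}

\subsection{Multipole clusters}
We now free the coupling matrix. Let $\mathsf C$ be the $N\times N$ matrix with $\mathsf C_{ij}=1/(i-j)$ for $i\ne j$ and with zero diagonal. Set
\[
\mathsf D:=\mathsf C+\diag\Big(\sum_l\mathsf C_{il}\Big),\qquad w_j:=\prod_{l\ne j}(j-l)^{-1}.
\]
The columns of $\mathsf D$ have zero sum. For a polynomial $\varphi$ of degree less than $N$, Lagrange interpolation (see \cite{berrut2004}) gives two facts. The sum $\sum_jw_j\varphi(j)$ is the coefficient of $x^{N-1}$ in $\varphi$, and
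\begin{equation}\label{eq:lagrange}
\sum_j\mathsf D_{ij}w_j\varphi(j)=w_i\varphi'(i).
\end{equation}
In particular $\mathsf Dw=0$.

\begin{lem}\label{lem:charges}
There are nonzero real numbers $q_1,\dots,q_N$ such that $\mathsf D\diag(q)$ has a simple eigenvalue $0$, while its other eigenvalues have negative real parts.
\end{lem}
\begin{proof}
Let $\mathsf D_l$ be the leading $l\times l$ block, with $l<N$. By \eqref{eq:lagrange}, a null vector of $\mathsf D_l$ corresponds to a polynomial $\varphi$ of degree less than $N$ with $\varphi'(j)=0$ for $j\le l$ and $\varphi(j)=0$ for $j>l$. By Rolle's theorem, $\varphi'$ has $N-1$ zeros, so $\varphi=0$. Thus $\det\mathsf D_l\ne0$.

We now use the argument of Fisher and Fuller \cite{fisher1958}. Suppose that the leading block of $\mathsf D\diag(q)$ of order $l-1$ is stable. For small $q_l$, the block of order $l$ has $l-1$ eigenvalues with negative real parts. Its remaining eigenvalue is $q_l(\det\mathsf D_l/\det\mathsf D_{l-1}+o(1))$, where $\det\mathsf D_0:=1$. For $l<N$, we choose the sign of $q_l$ to make it negative. For $l=N$ it is zero, and any small $q_N\ne0$ will do.
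\end{proof}

\begin{prop}\label{prop:hopfield}
Let $N\ge2$, $A\in\bR^{N\times N}$ and $a_I\in C^\infty(\bR)$. Then the field
\begin{equation}\label{eq:hopfield}
Y\mapsto P\big((AY)_I+a_I(Y_I)\big)_{I=1}^N\quad\text{on }\bH_N
\end{equation}
is realizable, with a number of pulses that depends only on $N$.
\end{prop}
\begin{proof}
We absorb the diagonal of $A$ into the $a_I$. Take $q$ from Lemma~\ref{lem:charges}. The right and left null vectors of $\mathsf D\diag(q)$ are $(w_j/q_j)_j$ and $(1,\dots,1)$. Since the eigenvalue is simple, $\varsigma:=\sum_jw_j/q_j\ne0$. For small $\rho>0$, we use \eqref{eq:cauchy} with the $N^2$ nodes and charges
\[
x_{Jj}:=J+\rho j,\qquad q_{Jj}:=q_j\qquad(1\le J,j\le N).
\]

\textbf{Step 1. The field of one cluster.}
For each $J$, choose $c_{J0},\dots,c_{J,N-1}$ with $c_{J,N-1}=1$ such that
\[
\sum_{l=0}^{N-1}\frac{c_{Jl}}{(I-J)^{l+1}}=\varsigma A_{IJ}\qquad(I\ne J).
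\]
This is a nonsingular Vandermonde system for $N-1$ unknowns. Define $e_J^\rho\in\bR^N$ by its moments,
\[
\sum_je^\rho_{Jj}\,j^l=c_{Jl}\,\rho^{N-1-l}\qquad(0\le l\le N-1).
\]
Then $e_J^\rho=w+O(\rho)$. Expanding in a geometric series, we obtain for $I\ne J$
\begin{equation}\label{eq:multipole}
\sum_j\frac{e_{Jj}^\rho}{x_{Ii}-x_{Jj}}=\sum_{l\ge0}\frac{\rho^l\sum_je_{Jj}^\rho\,j^l}{(x_{Ii}-J)^{l+1}}=\rho^{N-1}\big(\varsigma A_{IJ}+O(\rho)\big).
\end{equation}
Set $\mathsf D_J^\rho:=\mathsf C-\diag\big((\mathsf Ce_J^\rho)_j/e^\rho_{Jj}\big)$. Then $\mathsf D_J^\rho e_J^\rho=0$, and $\mathsf D_J^\rho\to\mathsf D$ because $\mathsf Dw=0$. Let $r_J^\rho$ be the multiple of $(e_{Jj}^\rho/q_j)_j$ whose entries sum to one. Its entries tend to $w_j/(\varsigma q_j)\ne0$.

\textbf{Step 2. The network.}
Choose the local nonlinearities
\[
a_{Jj}(y):=\rho^{-1}(\mathsf D_J^\rho)_{jj}\,q_jy+\rho^{N-1}a_J(y/r^\rho_{Jj}).
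\]
The field \eqref{eq:cauchy} on $\bH_{N^2}$ then reads
\begin{equation}\label{eq:cluster}
P\big(\rho^{-1}\mathsf B^\rho y+\mathsf K^\rho y+\rho^{N-1}\tilde a(y)\big),\qquad\mathsf B^\rho:=\bigoplus_J\mathsf D_J^\rho\diag(q).
\end{equation}
Here $\tilde a(y)_{Jj}:=a_J(y_{Jj}/r_{Jj}^\rho)$. The matrix $\mathsf K^\rho$ contains the couplings between different clusters, and it converges as $\rho\to0$. Define $(\mathsf R^\rho Y)_{Jj}:=Y_Jr_{Jj}^\rho$. By Step~1,
\begin{equation}\label{eq:soft}
\mathsf B^\rho\mathsf R^\rho=0,\qquad(\mathsf K^\rho\mathsf R^\rho Y)_{Ii}=\rho^{N-1}\big((AY)_I+O(\rho|Y|)\big).
\end{equation}

Let $\mathcal H^0$ be the space of vectors whose sum over each cluster is zero. At $\rho=0$ we have $\bH_{N^2}=\mathsf R^0\bH_N\oplus\mathcal H^0$. The map $P\mathsf B^0=\mathsf B^0$ vanishes on the first summand and is stable on the second. By \eqref{eq:soft} and continuity of spectral projections, $\bH_{N^2}=\mathsf R^\rho\bH_N\oplus\mathcal H^\rho$ for small $\rho$, where $\mathcal H^\rho$ is invariant under $P\mathsf B^\rho$. Choose isomorphisms $\iota^\rho:\mathcal H^0\to\mathcal H^\rho$ that converge to the identity.

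\textbf{Step 3. The limit $\rho\to0$.}
Write $y=\mathsf R^\rho Y+\rho^{N-1}\iota^\rho h$ with $h\in\mathcal H^0$, and multiply \eqref{eq:cluster} by $\rho^{1-N}$. By \eqref{eq:soft}, the vector $\rho^{1-N}\mathsf K^\rho y+\tilde a(y)$ converges in $C^1_{\rm loc}$, as a function of $(Y,h)$, to
\[
\Xi(Y,h)_{Ii}:=(AY)_I+a_I(Y_I)+(\mathsf K^0h)_{Ii}.
\]
At $\rho=0$, the coordinate $Y$ of a vector is its list of cluster sums. The system therefore becomes
\[
\dot Y_I=\sum_i(P\,\Xi(Y,h))_{Ii}+o(1),\qquad\dot h=\rho^{-N}\big(\mathsf B^0h+o(1)\big),
\]
with errors in $C^1_{\rm loc}$. At $h=0$, the first right-hand side tends to $N$ times \eqref{eq:hopfield}. Proposition~\ref{prop:cauchy} and Lemma~\ref{lem:fast} finish the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:universal}]
(i) The last step is the ridge function argument familiar from \cite{polacik1995,vakulenko2000}. By density we may assume that $Q$ is a polynomial. Powers of linear forms span the polynomials, so
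\[
Q(x)=\sum_Il_I\,a_I(r_I\cdot x)
\]
for finitely many $l_I,r_I\in\bR^d$ and polynomials $a_I$. Append $d$ terms with $a_I=0$ so that $\sum_Il_Ir_I^{\mathsf T}$ is the identity. Then append two more, of the forms $(l,0)$ and $(0,r)$, so that $\sum_Il_I=\sum_Ir_I=0$. Let $N$ be the number of terms, and let $\mathsf L$ and $\mathsf R$ be the matrices with rows $l_I^{\mathsf T}$ and $r_I^{\mathsf T}$. Then $\mathsf L^{\mathsf T}\mathsf R=\mathrm{Id}$, $P\mathsf R=\mathsf R$ and $\mathsf L^{\mathsf T}P=\mathsf L^{\mathsf T}$.

Apply Proposition~\ref{prop:hopfield} with $A=K(\mathsf R\mathsf L^{\mathsf T}-\mathrm{Id})$. Write $Y=\mathsf Rx+h$ with $h\in\bH_N\cap\ker\mathsf L^{\mathsf T}$. The system is
\[
\dot x=\sum_Il_I\,a_I(r_I\cdot x+h_I),\qquad\dot h=-Kh+O(1).
\]
Letting $K\to\infty$ in Lemma~\ref{lem:fast}, we conclude that $Q$ is realizable.

(ii) Use Step~1 of the proof of Proposition~\ref{prop:cauchy} with $n=4$, and remove the fourth node as in Step~2. This realizes \eqref{eq:cauchy} on the plane $\bH_3$ with two pulses. The antisymmetric part of its coupling is $\omega_0y^\perp$, where $\omega_0$ is a fixed nonzero multiple of
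\[
\frac{q_1+q_2}{x_1-x_2}+\frac{q_2+q_3}{x_2-x_3}+\frac{q_3+q_1}{x_3-x_1}.
\]
The coefficient of $q_2$ here is negative, so we can choose the charges with $\omega_0\ne0$. The forms $y_1^2,y_2^2,y_3^2$ span the quadratic forms on $\bH_3$. Hence suitable terms $d_iy_i$ cancel the symmetric part of the coupling. Take $a_i(y_i)=d_iy_i+y_i-y_i^3$. On $\bH_3$ we have $y_i^3=\frac12|y|^2y_i+y_1y_2y_3$, so the field is
\[
\omega_0y^\perp+\big(1-\tfrac12|y|^2\big)y .
\]
The circle $|y|^2=2$ is a hyperbolic attracting periodic orbit. It persists under $C^1$-small perturbations, and its image under an attracting copy is exponentially orbitally stable.

(iii) Use Step~1 of the proof of Proposition~\ref{prop:cauchy} with $n=2k$ and $a_i(y_i)=-Ky_i$. For large $K$ the origin is a hyperbolic sink, and it persists in the same way.
\end{proof}

\section{Conclusion}
Near states with separated fronts, the dynamics of \eqref{eq:model} is governed by the law \eqref{eq:law}. For one pulse, this law is the gradient flow predicted in \cite{watanabeA}. For several pulses, it forces competition on a disk, while on other convex domains it can approximate any finite-dimensional dynamics.

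Our results do not cover the formation of fronts from arbitrary data, or their collision. Thus Theorem~\ref{thm:competition} shows that almost every orbit on a multi-pulse manifold of the disk develops a small gap, but it does not follow the solution through the expected annihilation. The domains in Theorem~\ref{thm:universal} are specially designed, and part (i) uses many pulses. It would be interesting to know the least number of pulses that allows chaos, and whether oscillations occur on simple shapes such as ellipses.

\appendix
\section{Proof of Lemma~\ref{lem:glued}}\label{app:glued}
We follow the computation for two fronts in \cite[Appendix~A]{watanabeB}. Write $q:=[q_\eps]_\bs$. On $\Gamma$ we have $\cG(\eps^2q'')=\sum_jI_j$, where
\[
I_j(s):=\frac{\eps^2}D\int_{|y-s_j|<2\rho}G_\Gamma(s,y)q''(y)\,dy .
\]
In the variable $t=\sigma_j(y-s_j)$, we have $q=q_\eps(t/\eps)+\varpi(t)$ on this interval, where
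\[
\varpi(t):=(\chi(t)-1)\big(q_\eps(t/\eps)-h_\pm(\bar v_\eps)\big)\qquad(\pm t\ge0).
\]
The function $\varpi$ is defined on $\bR$ and vanishes for $|t|\le\rho$. By Proposition~\ref{prop:q}, $|\varpi^{(l)}(t)|\le C\eps^2|t|^{-l-1}$ for $l\le2$.

\textbf{Step 1: Smooth kernels.}
On $|y-s_j|<2\rho$, we have $\int q'\,dy=\sigma_j\Delta h+O(\eps)$ and $\int|y-s_j||q'|\,dy=O(\eps)$. Integrating by parts, we get for $\varphi\in C^2$
\begin{equation}\label{eq:dipole}
\int_{|y-s_j|<2\rho}\varphi\,q''\,dy=-\sigma_j\Delta h\,\varphi'(s_j)+O(\eps\|\varphi\|_{C^2}).
\end{equation}
Hence $I_j(s)=-\eps^2\frac{\Delta h}D\sigma_j\partial_2G_\Gamma(s,s_j)+O(\eps^3)$ when $s$ is at distance at least $3\rho$ from $s_j$.

\textbf{Step 2: The logarithmic kernel.}
For $|s-s_j|\le3\rho$, write $G_\Gamma=-\frac1\pi\log|s-y|+\tilde G$ with $\tilde G$ smooth. Since $q_\eps(t/\eps)+\varpi(t)$ is constant for $\pm t\ge2\rho$, the logarithmic integral may be taken over $\bR$. The term $q_\eps$ contributes $\frac\eps D\cP q_\eps(\xi)$, because $\int q_\eps''=0$. The term $\varpi$ contributes $O(\eps^4)$. By \eqref{eq:dipole},
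\[
I_j(s)=\frac\eps D\cP q_\eps(\xi)-\eps^2\frac{\Delta h}D\sigma_j\partial_2\tilde G(s,s_j)+O(\eps^3).
\]
Since $|\gamma(s)-\gamma(y)|=|s-y|(1+O(|s-y|^2))$, we have $\partial_2\tilde G=\partial_2H_\Gamma$ on the diagonal.

\textbf{Step 3: The residual.}
For $|s-s_i|\le\rho$, we have $q=q_\eps(\xi)$, and the previous steps give
\[
\cG(\eps^2q'')=\frac\eps D\cP q_\eps(\xi)-\eps^2\frac{\Delta h}DF_i(\bs)+O\big(\eps^3(1+|\xi|)\big).
\]
The equation for $q_\eps$ and Taylor's formula yield the stated expansion of $e$. At distance at least $\rho$ from all fronts, each of $q-h_\pm(\bar v_\eps)$, $\eps^2q''$ and $\cG(\eps^2q'')$ is $O(\eps^2)$. Therefore $e=O(\eps^2)$ on all of $\Gamma$. \qed

\begin{thebibliography}{99}
\bibitem{mori2008} Y.~Mori, A.~Jilkine and L.~Edelstein-Keshet, Wave-pinning and cell polarity from a bistable reaction-diffusion system, \emph{Biophys. J.} 94 (2008), 3684--3697.
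\bibitem{mori2011} Y.~Mori, A.~Jilkine and L.~Edelstein-Keshet, Asymptotic and bifurcation analysis of wave-pinning in a reaction-diffusion model for cell polarization, \emph{SIAM J. Appl. Math.} 71 (2011), 1401--1427.
\bibitem{giese2015} W.~Giese, M.~Eigel, S.~Westerheide, C.~Engwer and E.~Klipp, Influence of cell shape, inhomogeneities and diffusion barriers in cell polarization models, \emph{Phys. Biol.} 12 (2015), 066014.
\bibitem{ramirez2015} S.~A.~Ramirez, S.~Raghavachari and D.~J.~Lew, Dendritic spine geometry can localize GTPase signaling in neurons, \emph{Mol. Biol. Cell} 26 (2015), 4171--4181.
\bibitem{cusseddu2019} D.~Cusseddu, L.~Edelstein-Keshet, J.~A.~Mackenzie, S.~Portet and A.~Madzvamuse, A coupled bulk-surface model for cell polarisation, \emph{J. Theoret. Biol.} 481 (2019), 119--135.
\bibitem{ikeda2024} H.~Ikeda and M.~Kuwamura, Stability of single transition layer in mass-conserving reaction-diffusion systems with bistable nonlinearity, arXiv:2410.06404.
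\bibitem{gomez2023} D.~Gomez, K.-Y.~Lam and Y.~Mori, Front propagation in the shadow wave-pinning model, \emph{J. Math. Biol.} 86 (2023), 72.
\bibitem{miller2023} P.~W.~Miller, D.~Fortunato, M.~Novaga, S.~Y.~Shvartsman and C.~B.~Muratov, Generation and motion of interfaces in a mass-conserving reaction-diffusion system, \emph{SIAM J. Appl. Dyn. Syst.} 22 (2023), 2408--2431.
\bibitem{ikeda2026} H.~Ikeda, M.~Kuwamura and T.~Teramoto, Multi-layered metastable patterns in mass-conserving reaction-diffusion shadow systems with bistable nonlinearity, arXiv:2612.28425.
\bibitem{watanabeA} R.~Watanabe, Geometry-induced pulse dynamics in a bulk--surface reaction--diffusion system for cell polarization, \emph{J. Math. Biol.} 93 (2026), 53.
\bibitem{watanabeB} R.~Watanabe, Existence of pulse solutions in a bulk--surface reaction--diffusion system for cell polarization, arXiv:2610.11512.
\bibitem{carr1989} J.~Carr and R.~L.~Pego, Metastable patterns in solutions of $u_t=\eps^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.
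\bibitem{bates2008} P.~W.~Bates, K.~Lu and C.~Zeng, Approximately invariant manifolds and global dynamics of spike states, \emph{Invent. Math.} 174 (2008), 355--433.
\bibitem{polacik1995} P.~Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.
\bibitem{vakulenko2000} S.~A.~Vakulenko, Dissipative systems generating any structurally stable chaos, \emph{Adv. Differential Equations} 5 (2000), 1139--1178.
\bibitem{nishide2024} R.~Nishide and S.~Ishihara, Oscillatory and chaotic pattern dynamics driven by surface curvature, arXiv:2403.12442.
\bibitem{cabre2026} X.~Cabr\'e, N.~C\'onsul and M.~Kurzke, Minimizers for boundary reactions: renormalized energy, location of singularities, and applications, arXiv:2603.06435.
\bibitem{hirsch1977} M.~W.~Hirsch, C.~C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
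\bibitem{berrut2004} J.-P.~Berrut and L.~N.~Trefethen, Barycentric Lagrange interpolation, \emph{SIAM Rev.} 46 (2004), 501--517.
\bibitem{fisher1958} M.~E.~Fisher and A.~T.~Fuller, On the stabilization of matrices and the convergence of linear iterative processes, \emph{Proc. Cambridge Philos. Soc.} 54 (1958), 417--425.
\end{thebibliography}

\end{document}
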